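\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bl}{\boldsymbol{e_\ell}}
\newcommand{\br}{\boldsymbol{e_r}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Two-sided interpolation]{Two-sided interpolation over quaternions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolotnikov found an explicit formula for all quaternion polynomials with prescribed left values at some nodes and prescribed right values at others. We give a short self-contained proof of this formula and of the accompanying solvability criterion. It rests on a system of coordinates on $\bH[z]$ in which the problem splits into independent problems with one or two nodes each. No backward shifts or auxiliary interpolation conditions are needed, and the homogeneous problem requires no separate treatment.
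\end{abstract}

\maketitle

\section{Introduction}

Let $z_1,\ldots,z_n$ be distinct complex numbers, let $p(z)=\prod_i(z-z_i)$ and let $p_i(z)=p(z)/(z-z_i)$. Classical Lagrange interpolation can be summed up by saying that each $f\in\C[z]$ has a unique expansion
\begin{equation}
f=\sum_{i=1}^n p_iu_i+ph\qquad(u_i\in\C,\ h\in\C[z]),
\label{classical}
\end{equation}
and that prescribing $f(z_i)$ is the same as prescribing the single coordinate $u_i$. Existence of an interpolant, the formula for it, and the description of all interpolants are read off together.

Now let $\bH$ be the skew field of real quaternions and $\bH[z]$ the ring of polynomials over $\bH$ in a central variable. A polynomial $f=\sum_t z^tf_t$ has a left and a right value at each $\alpha\in\bH$, namely
$$
f^{\bl}(\alpha)=\sum_t\alpha^tf_t\qquad\mbox{and}\qquad f^{\br}(\alpha)=\sum_t f_t\alpha^t .
$$
For an $n$-element set $\Lambda=\{\alpha_1,\ldots,\alpha_n\}$, an $m$-element set $\Omega=\{\beta_1,\ldots,\beta_m\}$ and values $c_i,d_j\in\bH$, the \emph{two-sided Lagrange problem} asks for all $f\in\bH[z]$ with
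\begin{equation}
f^{\bl}(\alpha_i)=c_i\quad(1\le i\le n),\qquad f^{\br}(\beta_j)=d_j\quad(1\le j\le m).
\label{problem}
\end{equation}

For conditions on one side only, see Lam \cite{lam} and also \cite{gp}. The two-sided problem was solved by Bolotnikov; his parametrization of the solutions is the main theorem of \cite{bol} (Theorem 5.9 there; see also the note \cite{cr}). His proof adds interpolation conditions on backward shifts of $f$, solves the enlarged problem, and then lets the added data vary. Backward shifts also underlie his later and more general treatments over division rings \cite{div,cyc}.

The aim of this note is to prove that theorem in full by means of a two-sided analogue of \eqref{classical}. The expansion is built from the products of minimal polynomials that appear in \cite{bol} as elementary solutions. The new point is to use them as coordinates for an \emph{arbitrary} polynomial. This yields all solutions at once. It also disposes of the most laborious step in \cite{bol}, which is to show that certain Sylvester equations with transformed data are consistent: a solution of each is simply a coordinate of a suitable linear polynomial.

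Sections 2 and 3 contain known elementary facts on minimal polynomials and on the scalar Sylvester equation. We include their proofs, so that nothing beyond quaternion arithmetic and division with remainder is assumed. The expansion and the theorem are established in Section 4, and Section 5 compares the argument with the earlier ones.

\section{Background}

Quaternions $\alpha,\beta$ are \emph{equivalent}, written $\alpha\sim\beta$, if ${\rm Re}\,\alpha={\rm Re}\,\beta$ and $|\alpha|=|\beta|$. For instance, $x^{-1}\alpha x\sim\alpha$ for all $x\ne0$.

\subsection{Conjugation and evaluation}
Let $f^\sharp$ be obtained from $f$ by conjugating its coefficients. Then $(fg)^\sharp=g^\sharp f^\sharp$. The polynomial $N_f:=ff^\sharp=f^\sharp f$ is real, hence central, and so $N_{fg}=N_fN_g$. The left and right values of a real polynomial agree, and we write them without superscripts. In particular,
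$$
\cX_\alpha:=N_{z-\alpha}=(z-{\rm Re}\,\alpha)^2+|{\rm Im}\,\alpha|^2
$$
depends only on the class of $\alpha$, and $\cX_\alpha(\beta)=0$ exactly when $\beta\sim\alpha$. Since $\overline{f^{\br}(\beta)}=(f^\sharp)^{\bl}(\overline\beta)$, each statement on left values has a mirror image for right values.

Division with remainder shows that $f^{\bl}(\alpha)=c$ if and only if $f\in c+(z-\alpha)\bH[z]$. Comparing terms gives the usual product rules
\begin{equation}
(fg)^{\bl}(\alpha)=\big(f^{\bl}(\alpha)\,g\big)^{\bl}(\alpha),\qquad
(gf)^{\br}(\beta)=\big(g\,f^{\br}(\beta)\big)^{\br}(\beta),
\label{prod}
\end{equation}
and, for a nonzero constant $x$,
\begin{equation}
(xg)^{\bl}(\alpha)=x\,g^{\bl}(x^{-1}\alpha x),\qquad
(gx)^{\br}(\beta)=g^{\br}(x\beta x^{-1})\,x .
\label{const}
\end{equation}
By \eqref{prod}, a product inherits the left zeros of its first factor and the right zeros of its last factor. The next lemma is a form of \cite[Lemma 5.3]{bol}; for the underlying view of polynomials as operators on the coefficient ring, see \cite{leroy}.

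\begin{lemma}\label{L:inv}
If $N_g(\alpha)\neq0$, then for all $x,y\in\bH$,
\begin{align*}
(xg)^{\bl}(\alpha)=y\ &\Longleftrightarrow\ x=N_g(\alpha)^{-1}\,(yg^\sharp)^{\bl}(\alpha),\\
(gx)^{\br}(\alpha)=y\ &\Longleftrightarrow\ x=(g^\sharp y)^{\br}(\alpha)\,N_g(\alpha)^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
If $y=(xg)^{\bl}(\alpha)$, then $(yg^\sharp)^{\bl}(\alpha)=(xgg^\sharp)^{\bl}(\alpha)=N_g(\alpha)x$ by \eqref{prod}. The converse holds because a left inverse of an $\R$-linear map $\bH\to\bH$ is its inverse. The second line is the mirror image of the first.
\end{proof}

\subsection{Minimal polynomials}
The polynomials whose left values vanish on $\Lambda$ form a right ideal, which is nonzero as it contains $\prod_i\cX_{\alpha_i}$. By division with remainder it equals $P\,\bH[z]$ for a unique monic $P$, the \emph{left minimal polynomial} of $\Lambda$. Likewise, the polynomials whose right values vanish on $\Omega$ form a left ideal $\bH[z]\,Q$, with $Q$ the monic \emph{right minimal polynomial} of $\Omega$. The minimal polynomials of the empty set equal $1$.

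Let $P_i$ be the left minimal polynomial of $\Lambda\setminus\{\alpha_i\}$, let $Q_j$ be the right minimal polynomial of $\Omega\setminus\{\beta_j\}$, and from now on put
$$
p_i=P_i^{\bl}(\alpha_i),\qquad q_j=Q_j^{\br}(\beta_j).
$$
We need the following standard factorization (cf.\ \cite[Theorem 2.9]{bol}).

\begin{lemma}\label{L:min}
Suppose that neither $\Lambda$ nor $\Omega$ contains three equivalent elements. Then all $p_i$ and $q_j$ are nonzero, and
\begin{equation}
P=P_i\,(z-\ta_i),\quad Q=(z-\tb_j)\,Q_j,\quad\mbox{where}\quad
\ta_i=p_i^{-1}\alpha_ip_i,\quad\tb_j=q_j\beta_jq_j^{-1}.
\label{fact}
\end{equation}
Moreover, $N_P=\prod_i\cX_{\alpha_i}$ and $N_Q=\prod_j\cX_{\beta_j}$; in particular, $\deg P=n$ and $\deg Q=m$.
\end{lemma}

\begin{proof}
Let $r$ be the product of the $\cX_{\alpha_l}$ with $\alpha_l\not\sim\alpha_i$. Put $f=r\cdot(z-\alpha')$ if $\Lambda$ contains a second element $\alpha'$ of the class of $\alpha_i$, and $f=r$ otherwise. The left values of $f$ vanish on $\Lambda\setminus\{\alpha_i\}$ but not at $\alpha_i$. Hence $f\in P_i\,\bH[z]$ and $p_i\ne0$.

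By \eqref{prod} and \eqref{const}, $(P_ig)^{\bl}(\alpha_i)=p_i\,g^{\bl}(\ta_i)$, which is zero exactly when $g\in(z-\ta_i)\bH[z]$. Therefore $P=P_i(z-\ta_i)$. Thus $N_P=N_{P_i}\cX_{\alpha_i}$, and induction on $n$ gives the formula for $N_P$. The assertions on $Q$ are the mirror images of these.
\end{proof}

\section{Sylvester equations}

Two equivalent non-real quaternions can be written as $\alpha=t+yI$ and $\beta=t+yJ$, with $t\in\R$, $y>0$ and $I^2=J^2=-1$. As in \cite{bol}, we attach to them the real plane
$$
\Pi_{\alpha,\beta}=\begin{cases}
{\rm span}\{1,I\}&\mbox{if } J=I,\\
({\rm span}\{1,I\})^\perp&\mbox{if } J=-I,\\
{\rm span}\{I+J,\ 1-IJ\}&\mbox{otherwise}.
\end{cases}
$$
It describes the solutions of the scalar Sylvester equation (cf.\ \cite[Lemma 4.3]{bol}).

\begin{lemma}\label{L:syl}
Let $\alpha\sim\beta$ be non-real. Then $\Pi_{\alpha,\beta}=\{\mu\in\bH:\alpha\mu=\mu\beta\}$. The equation $\alpha x-x\beta=\Delta$ is solvable if and only if $\overline\alpha\Delta=\Delta\beta$, and its solution set is then $(2\,{\rm Im}\,\alpha)^{-1}\Delta+\Pi_{\alpha,\beta}$.
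\end{lemma}

\begin{proof}
The equation reads $y(Ix-xJ)=\Delta$, and the condition reads $I\Delta+\Delta J=0$. The condition is necessary since $I(Ix-xJ)+(Ix-xJ)J=0$. If it holds, then $x=(2yI)^{-1}\Delta$ gives $y(Ix-xJ)=\frac12(\Delta+I\Delta J)=\Delta$.

It remains to solve $I\mu=\mu J$. In the three cases above, a nonzero solution $w$ is given by $1$, by any imaginary unit orthogonal to $I$, and by $I+J$, respectively. Then $\nu w$ is a solution exactly when $\nu$ commutes with $I$, that is, when $\nu\in\R+\R I$. So the solutions form ${\rm span}\{w,Iw\}=\Pi_{\alpha,\beta}$.
\end{proof}

This settles the problem with one node on each side (cf.\ \cite[\S2.4]{syl}).

\begin{corollary}\label{C:pair}
Let $\alpha\sim\beta$ be non-real. There is a polynomial $f$ with $f^{\bl}(\alpha)=c$ and $f^{\br}(\beta)=d$ if and only if $\overline\alpha(c-d)=(c-d)\beta$.
\end{corollary}

\begin{proof}
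The first condition says that $f=c+(z-\alpha)g$. By \eqref{prod}, the second then says that $x=g^{\br}(\beta)$ solves $\alpha x-x\beta=c-d$. Every $x\in\bH$ arises from a constant $g$, so Lemma \ref{L:syl} applies.
\end{proof}

\section{Two-sided problem}

We work under the hypotheses of \cite[Section 5]{bol}:
\begin{itemize}
\item[{\bf(A)}] Neither $\Lambda$ nor $\Omega$ contains three equivalent elements. The equivalent pairs in $\Lambda\times\Omega$ are $(\alpha_1,\beta_1),\ldots,(\alpha_k,\beta_k)$, where $k\ge0$, and these $2k$ nodes are non-real.
\end{itemize}
The last requirement is met in \cite{bol} by placing all real nodes in $\Lambda$. Coincidences $\alpha_s=\beta_s$ are allowed.

\subsection{A two-sided Lagrange expansion}
Put
$$
\hQ_i=\begin{cases}Q_i&(1\le i\le k),\\ Q&(k<i\le n),\end{cases}\qquad
\hP_j=\begin{cases}P_j&(1\le j\le k),\\ P&(k<j\le m).\end{cases}
$$
Thus $\hQ_i$ is the right minimal polynomial of the right nodes not equivalent to $\alpha_i$, and $\hP_j$ is the left minimal polynomial of the left nodes not equivalent to $\beta_j$. Lemma \ref{L:min}, applied to these sets, gives $N_{\hQ_i}(\alpha_i)\ne0$ and $N_{\hP_j}(\beta_j)\ne0$. By Lemma \ref{L:inv}, the $\R$-linear maps
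\begin{align*}
A_i(u)&:=(P_i\,u\,\hQ_i)^{\bl}(\alpha_i)=(p_iu\,\hQ_i)^{\bl}(\alpha_i),\\
B_j(v)&:=(\hP_j\,v\,Q_j)^{\br}(\beta_j)=(\hP_j\,vq_j)^{\br}(\beta_j)
\end{align*}
are therefore bijections of $\bH$. The same lemma and \eqref{const} express $\rho_i:=A_i^{-1}(c_i)$ and $\gamma_j:=B_j^{-1}(d_j)$ as
\begin{equation}
\begin{aligned}
\rho_i&=p_i^{-1}\cdot N_{\hQ_i}(\alpha_i)^{-1}\cdot c_i\cdot(\hQ_i^\sharp)^{\bl}(c_i^{-1}\alpha_ic_i),\\
\gamma_j&=(\hP_j^\sharp)^{\br}(d_j\beta_jd_j^{-1})\cdot d_j\cdot N_{\hP_j}(\beta_j)^{-1}\cdot q_j^{-1},
\end{aligned}
\label{rhogamma}
\end{equation}
with $\rho_i=0$ if $c_i=0$ and $\gamma_j=0$ if $d_j=0$. These are the constants of \cite[Lemmas 5.4--5.6]{bol}.

\begin{lemma}\label{L:exp}
Under {\bf(A)}, every $f\in\bH[z]$ has a unique expansion
\begin{equation}
f=\sum_{i=1}^nP_i\,u_i\,\hQ_i+P\Big(\sum_{j=1}^m v_j\,Q_j+h\,Q\Big)
\label{exp}
\end{equation}
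with $u_i,v_j\in\bH$ and $h\in\bH[z]$. In these coordinates,
\begin{align}
f^{\bl}(\alpha_i)&=A_i(u_i)&&(1\le i\le n),\label{v1}\\
f^{\br}(\beta_j)&=B_j(v_j)&&(k<j\le m),\label{v2}\\
f^{\br}(\beta_s)&=B_s(u_s-\ta_sv_s+v_s\tb_s)&&(1\le s\le k).\label{v3}
\end{align}
\end{lemma}

\begin{proof}
In an expression \eqref{exp}, each term other than $P_iu_i\hQ_i$ begins with a factor having a left zero at $\alpha_i$. This gives \eqref{v1}. Since the $A_i$ are bijective, for a given $f$ there is exactly one choice of the $u_i$ such that $f-\sum_iP_iu_i\hQ_i$ has zero left values on $\Lambda$, that is, has the form $Pg$. In the same way, $v_j=g^{\br}(\beta_j)q_j^{-1}$ is the one choice for which $g-\sum_jv_jQ_j$ has zero right values on $\Omega$, that is, has the form $hQ$. Here $g$ and $h$ are unique because $\bH[z]$ has no zero divisors.

To evaluate on the right at $\beta_j$, discard the terms whose last factor vanishes there. For $j>k$ only $Pv_jQ_j$ remains, which gives \eqref{v2}. For $j=s\le k$ two terms remain, and by \eqref{fact} their sum is
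\begin{align*}
P_su_sQ_s+Pv_sQ_s&=P_s\big(u_s+(z-\ta_s)v_s\big)Q_s\\
&=P_s\big(u_s-\ta_sv_s+v_s\tb_s\big)Q_s+P_sv_sQ.
\end{align*}
The last term has a right zero at $\beta_s$, and \eqref{v3} follows.
\end{proof}

\subsection{Parametrization of all solutions}
We can now prove the main theorem of \cite{bol}, together with the solvability criterion \cite[Theorem 4.5]{bol}.

\begin{theorem}[Bolotnikov]\label{T:main}
Under {\bf(A)}, problem \eqref{problem} has a solution if and only if
\begin{equation}
\overline\alpha_s(c_s-d_s)=(c_s-d_s)\beta_s\qquad(1\le s\le k).
\label{comp}
\end{equation}
In that case, with $\ta_s,\tb_s$ as in \eqref{fact} and $\rho_i,\gamma_j$ as in \eqref{rhogamma}, the solutions are exactly the polynomials
\begin{align}
f={}&\sum_{i=k+1}^nP_i\,\rho_i\,Q+\sum_{j=k+1}^mP\,\gamma_j\,Q_j\notag\\
&+\sum_{s=1}^k\Big(P_s\,\rho_s\,Q_s+P\,(2\,{\rm Im}\,\ta_s)^{-1}(\rho_s-\gamma_s)\,Q_s\Big)\label{main}\\
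&+\sum_{s=1}^kP_s\,\mu_s\,Q+P\,h\,Q,\notag
\end{align}
where $\mu_s\in\Pi_{\ta_s,\tb_s}$ and $h\in\bH[z]$ are arbitrary. Different parameters give different solutions.
\end{theorem}

\begin{proof}
Corollary \ref{C:pair} shows that \eqref{comp} is necessary; assume that it holds. By Lemma \ref{L:exp}, a polynomial solves \eqref{problem} if and only if its coordinates satisfy $u_i=\rho_i$ for all $i$, $v_j=\gamma_j$ for $j>k$, and
\begin{equation}
\ta_sv_s-v_s\tb_s=\rho_s-\gamma_s\qquad(1\le s\le k).
\label{local}
\end{equation}

Fix $s\le k$. By Corollary \ref{C:pair}, some polynomial has left value $c_s$ at $\alpha_s$ and right value $d_s$ at $\beta_s$. Whatever its values at the other nodes, \eqref{v1} and \eqref{v3} show that its coordinates $u_s',v_s'$ satisfy $u_s'=\rho_s$ and $u_s'-\ta_sv_s'+v_s'\tb_s=\gamma_s$. So the $s$-th equation in \eqref{local} has a solution, namely $v_s'$. Since $\ta_s\sim\tb_s$ are non-real, Lemma \ref{L:syl} gives all its solutions:
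$$
v_s=(2\,{\rm Im}\,\ta_s)^{-1}(\rho_s-\gamma_s)+\mu_s,\qquad\mu_s\in\Pi_{\ta_s,\tb_s}.
$$
Substituting these coordinates in \eqref{exp} yields \eqref{main}, because $\ta_s\mu_s=\mu_s\tb_s$ and \eqref{fact} imply $P\mu_sQ_s=P_s\mu_sQ$. The last assertion follows from the uniqueness of the coordinates.
\end{proof}

All terms of \eqref{main} except $PhQ$ have degree less than $n+m$. Hence the solutions of degree less than $n+m$ are those with $h=0$. They form a real affine space of dimension $2k$, which for $k=0$ is the single polynomial of \cite[Theorem 5.11]{bol}. For zero data only the last line of \eqref{main} survives, and we recover the solution of the homogeneous problem \cite[Theorem 5.2]{bol}.

\section{Comparison with earlier proofs}

The proof in \cite{bol} also uses the facts of Sections 2 and 3. In addition it uses the description of the zeros of a polynomial within a conjugacy class, identities for the backward shifts $L_\alpha$ and $R_\beta$, the solution of an enlarged homogeneous problem (Theorem 5.1), three constructions of elementary interpolants (Lemmas 5.4--5.6), and the recovery of $\mu_s$ from a backward shift of $f$ (Remark 5.8). Lemma \ref{L:exp} and the proof of Theorem \ref{T:main} replace all of these. The rearrangement behind \eqref{v3} and the equation \eqref{local} come from the proof of \cite[Lemma 5.6]{bol}. There the solvability of \eqref{local} is obtained by carrying \eqref{comp} through a chain of polynomial identities, whereas here it needs no computation.

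The argument in \cite[Propositions 3.1 and 3.3]{div} is valid over any division ring, a generality not claimed here. It prescribes the $nm$ further values $(L_{\alpha_i}f)^{\br}(\beta_j)$ and verifies a formula for $f$ by means of a product rule for $L_\alpha$. That formula is a double sum involving solutions of $nm$ Sylvester equations, and it would still have to be converted into \eqref{main}.

The plan of meeting the left conditions first and the right ones afterwards is used for $k=0$ in \cite[Section 6]{bol}. In general it is considered, and set aside, at the start of \cite[Section 3]{div}, the obstacle being that $P$ and $g$ do not separate in $(Pg)^{\br}(\beta)$. Two features of \eqref{exp} let the plan go through under {\bf(A)}. The factors $\hQ_i$ keep each left condition from affecting the right nodes outside its own class. Within that class, $P=P_s(z-\ta_s)$ and $P_s$ acts bijectively, so only the linear factor remains to be dealt with.

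\end{document}
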